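\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gens}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Contracting subspaces in graphical small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arzhantseva, Cashen, Gruber, and Hume proved that a geodesic in a graphical $Gr'(1/6)$ small cancellation group is contracting exactly when it is uniformly contracting inside the embedded components of the defining graph. We extend this local-to-global theorem from geodesics to arbitrary subspaces, and we find the optimal global rate of contraction in terms of the local one.

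We also weaken the hypothesis to $Gr(p)$ and $Gr'(\lambda)$, where $p\ge7$ and $1/\lambda>p-\sqrt{(p-2)(p-6)}$. This allows $\lambda=1/5$ for $p=7$, and every $\lambda<1/4$ for large $p$. Finitely generated counterexamples show that the bound on $\lambda$ is within $O(p^{-2})$ of the truth. In particular, the theorem fails under every non-metric condition $Gr(p)$ alone.
\end{abstract}

\maketitle

\section{Introduction}

Graphical small cancellation theory, initiated by Gromov \cite{Gro03}, produces from a labelled graph $\Gamma$ a group $G(\Gamma)$ whose Cayley graph contains copies of the components of $\Gamma$. One expects all failure of hyperbolicity to be confined to these copies. Arzhantseva, Cashen, Gruber, and Hume made this precise with a local-to-global theorem for contracting geodesics \cite[Theorem~4.1]{ACGH19}. It underlies later work on generalized loxodromic elements and Morse boundaries \cite{AH,Zbi,HSZ}, and to our knowledge it has not been strengthened since.

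Their theorem has three restrictions. It concerns only geodesics. It identifies the global rate of contraction only when the balls being projected have radius at least half their distance to the geodesic. Finally, it requires the constant $1/6$, on which its classification of geodesic quadrangles depends. We remove the first two restrictions and push the third almost to its limit.

\subsection{Contracting subspaces}
Let $Y$ be a non-empty set of vertices of a connected graph. We call $h:=d(\cdot,Y)$ the \emph{height}, write $\pi(x)$ for the set of points of $Y$ closest to $x$, and put $Y^K:=\{x\mid h(x)\le K\}$.

\begin{definition}[Contracting, \cite{ACGH17}]\label{def:contracting}
Let $\rho_1,\rho_2$ be non-decreasing, eventually non-negative functions such that $\rho_1$ is unbounded, $\rho_1(r)\le r$, and $\rho_2(r)/\rho_1(r)\to0$. The set $Y$ is \emph{$(\rho_1,\rho_2)$--contracting} if
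\[d(x,y)\le\rho_1(h(x))\implies\diam\pi(x)\cup\pi(y)\le\rho_2(h(x)).\]
When $\rho_2$ is bounded, $Y$ is called \emph{strongly contracting} if $\rho_1(r)=r$, and \emph{semi-strongly contracting} if $\rho_1(r)=r/2$.
\end{definition}

A subspace is contracting for some pair of functions if and only if it is Morse \cite[Theorem~1.4]{ACGH17}. Now let $Y$ lie in $X:=\Cay(G(\Gamma),\gens)$.

\begin{definition}[Locally contracting]
The set $Y$ is \emph{$K$--quasi-convex} if any two of its points are joined by some geodesic in $Y^K$. It is \emph{$K$--locally $(\rho_1,\rho_2)$--contracting} if, for each embedded component $\Gamma_0$ of $\Gamma$ that meets $Y^K$, the set $\Gamma_0\cap Y^K$ is $(\rho_1,\rho_2)$--contracting in $\Gamma_0$.
\end{definition}

A geodesic is $0$--quasi-convex, and for $K=0$ we recover the local condition of \cite{ACGH19}.

\subsection{Local-to-global theorem}
For $p\ge7$, let $\xi\in(0,1)$ be the solution of $\xi+1/\xi=p-4$, and set
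\[\lambda_p:=\frac1{4+2\xi}=\frac1{p-\sqrt{(p-2)(p-6)}}.\]
Thus $\lambda_7=0.2099\ldots$, and $\lambda_p$ increases to $1/4$. Given $\rho_1$ and $\rho_2$, fix an integer $r_0\ge1$ with $\rho_1(r_0)\ge1$ and $\rho_2(r_0)\ge0$. Define
\[\rho^*(r):=\max\left\{\frac{t\,\rho_2(t)}{\rho_1(t)}\;\middle|\; t\in\mathbb N,\ r_0\le t\le r\right\},\]
with $\rho^*(r):=0$ for $r<r_0$. This function is sublinear. Call $\rho_1$ \emph{regular} if $\rho_1(r)\ge r/2$ and $r-\rho_1(r)$ is non-decreasing. The main examples are $r$ and $r/2$.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $\Gamma$ satisfy $Gr(p)$ and $Gr'(\lambda)$, where $p\ge7$ and $\lambda<\lambda_p$. A subspace $Y$ of $X$ is contracting if and only if, for some $K$, it is $K$--quasi-convex and $K$--locally contracting.

For $K$--quasi-convex $Y$, either kind of $(\rho_1,\rho_2)$--contraction, local or global, implies both kinds of $(r/2,\rho_2')$--contraction with $\rho_2'\asymp\rho^*$. If $\rho_1$ is regular, it implies both kinds of $(\rho_1,\rho_2')$--contraction with $\rho_2'\asymp\rho_2$.
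\end{thm*}

Every $Gr'(1/6)$--labelled graph satisfies the hypothesis with $p=7$. The theorem of \cite{ACGH19} is the case in which $\lambda=1/6$ and $Y$ is a geodesic, with one caveat: its last clause is stated for all $\rho_1\ge r/2$, and Remark~\ref{rem:regular} shows that some regularity is needed there. Quasi-convexity cannot be left out of the characterization, since the local condition is vacuous in a tree.

\subsection{Morse subspaces}
The theorem applies in particular to subgroups. It is then a counterpart of Tran's description of the Morse subgroups of a relatively hyperbolic group by their peripheral intersections \cite{Tra19}. For classical presentations the criterion is explicit.

\begin{thm*}[Corollary~\ref{cor:classical}]
Let $\Gamma$ be as above, with components that are cycle graphs. A $K$--quasi-convex set $Y$ is Morse if and only if each relator either lies in a uniform neighborhood of $Y$, or meets $Y^K$ in a set whose diameter is uniformly sublinear in the length of the relator.
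\end{thm*}

\subsection{Sharpness}
It is natural to hope for a local-to-global theorem under the non-metric condition $Gr(7)$, which suffices for acylindrical hyperbolicity \cite{GS18}. No such theorem holds.

\begin{thm*}[Theorem~\ref{thm:range}]
Let $p\ge7$ and $\lambda>1/(4+2\xi-\xi^2)$, or let $p=7$ and $\lambda\ge0.213$. Some finitely generated classical $C(p)$ and $C'(\lambda)$ presentation has a geodesic that is locally strongly contracting but not Morse.
\end{thm*}

So the theorem holds under $Gr'(\lambda)$ and $Gr(p)$ for some $p$ if and only if $\lambda<1/4$. The assumption $p\ge7$ is also needed: $\langle a,b,c\mid abca^{-1}b^{-1}c^{-1}\rangle$ is $C(6)$ and $C'(\lambda)$ for all $\lambda>1/6$, and its Cayley graph contains a hexagonal flat.

The rate $\rho^*$ is optimal for all doubling $\rho_1$ and $\rho_2$, even for geodesics in $Gr'(1/6)$--groups (Theorem~\ref{thm:rate}). For instance, a locally $(\sqrt r,C)$--contracting geodesic can force $\rho_2'\succeq\sqrt r$, however small $\rho_1'$ is chosen.

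We do not determine the exact threshold for a fixed $p$. For $p=7$ it lies between $0.2099$ and $0.213$, and in general our two bounds differ by $O(p^{-2})$.

\begin{question}
For given $p\ge7$, what is the supremum of those $\lambda$ for which the local-to-global theorem holds under $Gr(p)$ and $Gr'(\lambda)$?
\end{question}

\subsection{The idea of the proof of the local-to-global theorem}
Once $\lambda>1/6$, a face along a geodesic may have just three interior arcs, so the classifications of Strebel and of \cite{ACGH19} are unavailable. We replace them by one inequality, Proposition~\ref{prop:area}. Its starting point is the count behind Ollivier's isoperimetric inequality \cite{Oll06}, which we modify in two ways.

First, each face is weighted by the reciprocal of its perimeter, and the differential of a distance function is summed over the weighted faces. This eliminates a geodesic side from the inequality, so the number of faces is bounded in terms of the other sides alone.

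Second, we discard the edges that are close to $Y$. Local contraction ensures that, at a suitably chosen height, what remains of most faces is nearly a closed path, and the inequality survives.

It follows that a geodesic far from $Y$ cannot follow $Y$ in the hyperbolic coned-off space of Gruber and Sisto \cite{GS18}. This reduces the projection of a ball to boundedly many local projections. Throughout, we use the device from \cite[Lemma~4.7]{ACGH19} of attaching an extra face along a side that lies in a component.

\section{Preliminaries}

Points of graphs are vertices, and paths are edge paths. A path $w$ has length $|w|$ and endpoints $w_-,w_+$. Admitting interior points of edges would change our conclusions only up to the following equivalence. We write $f\preceq g$ if $f(r)\le Cg(Cr+C)+C$ for some $C$ and all $r$, and $f\asymp g$ if $f\preceq g\preceq f$. Likewise, $Q\lesssim g(r)$ means $Q\le Cg(Cr+C)+C$. The value of the constant $C$ may change from one occurrence to the next. We put $x^+:=\max\{x,0\}$.

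\subsection{Graphical small cancellation}
Let $\Gamma$ be a directed graph with a reduced labelling by a set $\gens$. The relators of $G(\Gamma)$ are the labels of the simple cycles of $\Gamma$. A \emph{piece} is a labelled path with two maps to $\Gamma$ that do not differ by a label-preserving automorphism of $\Gamma$. The condition $Gr(p)$ says that no homotopically non-trivial closed path is a concatenation of fewer than $p$ pieces. The condition $Gr'(\lambda)$ says that $|q|<\lambda|c|$ whenever a piece $q$ is a subpath of a simple cycle $c$.

Until the end of Section~\ref{sec:contraction} we assume $Gr(p)$ and $Gr'(\lambda)$, with $p\ge7$ and $\lambda<\lambda_p$. We need three known consequences of $Gr(7)$.

\begin{enumerate}
\item Each label-preserving map from a component of $\Gamma$ to $X$ is injective \cite[Lemma~4.1]{Gru15}. Its image is called an \emph{embedded component}. A path lying in two distinct embedded components is a piece.
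\item Each closed path in $X$ bounds a \emph{reduced diagram} \cite[Lemma~2.13]{Gru15}, \cite[Lemma~2.4]{GS18}. This is a possibly singular disc diagram in which the boundary of each face $\Pi$ maps bijectively to a simple cycle of an embedded component $\Gamma_\Pi$, and faces that share an edge have distinct components.
\item Call a subgraph of $X$ a \emph{cell} if it is an embedded component or an edge. The \emph{coned-off space} $(\hat X,\hat d)$, in which two vertices of $X$ are adjacent when they lie in a common cell, is hyperbolic \cite[Section~3]{GS18}.
\end{enumerate}

We conflate paths in a diagram with their images in $X$.

\begin{lemma}\label{lem:parity}
Let $q$ be a reduced piece in an embedded component $\Gamma_0$, and let $c_1,\dots,c_k$ be closed paths in $\Gamma_0$. At most $\lambda\sum|c_i|$ edges of $q$ are traversed by the $c_i$ an odd number of times in total.
\end{lemma}
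\begin{proof}
The edges traversed an odd number of times form an edge-disjoint union of simple cycles, so it suffices to treat one simple cycle $c$. The path $q$ is embedded, because no simple cycle is a piece. We induct on the number of components of $q\cap c$. If there is at most one, apply $Gr'(\lambda)$.

Otherwise let $q'\subset q$ join two consecutive components. The two simple cycles $c',c''\subset c\cup q'$ that contain $q'$ each meet $q$ in fewer components. If $q$ and $c$ share $n$ edges, adding the inequalities for $c'$ and $c''$ gives $n+2|q'|\le\lambda(|c|+2|q'|)$. Hence $n\le\lambda|c|$.
\end{proof}

\subsection{Contraction estimates}
The following estimates hold in any connected graph. The stepping argument in the first is that of \cite{ACGH17}.

\begin{lemma}\label{lem:basic}
Let $Y$ be $(\rho_1,\rho_2)$--contracting, and let $k\in\mathbb N$. The following hold, with constants depending only on $\rho_1$, $\rho_2$, and $k$.
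\begin{enumerate}
\item If $w$ is a path with $s:=\min_wh\ge r_0$, and $\eta:=\max_w\rho_2(h)/\rho_1(h)$, then $\diam\pi(w)\le\eta(3|w|+s)$.
\item $Y$ is quasi-convex, and it is $(r/2,\rho)$--contracting for some $\rho\asymp\rho^*$.
\item Suppose that $d(x,y)\le\rho_1(h(x))+k$, or that $y\in Y$ and $d(x,y)\le h(x)+k$. Then $\diam\pi(x)\cup\pi(y)\lesssim\rho_2(h(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Walk between two vertices of $w$ in steps, where a step from $z$ has length $\lfloor\rho_1(h(z))\rfloor\ge\rho_1(h(z))/2$ and the last step may be shorter. The projection of a full step of length $l$ has diameter at most $2\eta l$. That of the last step has diameter at most $\eta h(z)\le\eta(s+|w|)$.

(2) Choose $T\ge r_0$ with $\rho_2/\rho_1\le1/6$ on $[T,\infty)$. Let $w$ be a geodesic with $h\ge T$ along it and $h=T$ at its ends. By (1), $|w|\le2T+(3|w|+T)/6$, so $|w|\le5T$. This gives quasi-convexity. Next let $r=h(x)\ge2r_0$. A path from $x$ of length at most $r/2$ has $s\ge r/2$ and $\eta s\le\rho^*(3r/2)$, so its projection has diameter at most $4\rho^*(3r/2)$. For $r<2r_0$ this diameter is at most $6r_0$.

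(3) An edge with an endpoint of height at most $r$ has projection of diameter at most $\max\{\rho_2(r),2r_0\}$. In the first case, apply contraction once along a geodesic from $x$ to $y$, and treat the at most $k$ remaining edges separately. In the second case, the height drops along all but at most $k$ edges of such a geodesic, and $\pi(v)\subset\pi(u)$ whenever it drops along an edge from $u$ to $v$.
\end{proof}

\section{An area inequality along geodesics}

In this section constants depend only on $p$ and $\lambda$, except for the slimness constant in Lemma~\ref{lem:coned}. Put
\[m:=2+\xi<3,\qquad\kappa:=1-2m\lambda>0,\qquad\epsilon:=\kappa/26.\]

\subsection{Sparse planar graphs}
The number $p-2m=\sqrt{(p-2)(p-6)}$ is the isoperimetric constant of the $p$--regular triangulation of the hyperbolic plane \cite{HJL,HS}. Oh \cite{Oh} obtained the corresponding sharp bounds for irregular tessellations. We need the following finite version.

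\begin{lemma}\label{lem:sparse}
Let $H$ be a finite plane graph, with loops and multiple edges allowed. Suppose that each bounded face has length at least $3$, and that each vertex not on the unbounded face has valence at least $p$. Then every non-empty set $S$ of vertices spans at most $m(|S|-1)$ edges.
\end{lemma}
\begin{proof}
Suppose that a simple cycle of length $B$ encloses $I$ vertices, and that $E$ edges lie on or inside it. Euler's formula gives
\begin{equation}\label{eq:euler}
E\le3I+2B-3.
\end{equation}
Since $2E\ge pI+2B$, we get $B\ge3$. So $H$ is a simple graph.

Let $2+y$ be the maximum, over $|S|\ge2$, of the number of edges spanned by $S$ divided by $|S|-1$. By planarity $y<1$. Suppose that $y>\xi$. Passing to a block, we may assume that the maximum is attained by a set $S$ spanning a $2$--connected graph.

Let $U$ be the set of vertices not in $S$ that are enclosed by the outer cycle of this graph. At least $(p-3)|U|\ge(2+y)|U|$ edges meet $U$, so $S\cup U$ also attains the maximum. We may therefore assume $U=\emptyset$.

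Define $B$, $I$, and $E$ for the outer cycle, and let $n:=I+B$. Then $E=(2+y)(n-1)$, and \eqref{eq:euler} becomes $I-1\ge y(n-1)>0$. Summing the valences of the enclosed vertices gives $pI\le(E-B)+(2+y)(I-1)$, whence
\[(p-3-y)(I-1)\le(1+y)(n-1).\]
Thus $y(p-3-y)\le1+y$, that is, $y+1/y\ge p-4$. This contradicts $\xi<y<1$.
\end{proof}

\subsection{Framed diagrams}

\begin{definition}[Framed diagram]
A \emph{framed diagram} is a reduced diagram $D$ whose boundary path is divided into \emph{sides} of two kinds. A \emph{geodesic side} maps to a geodesic of $X$. A \emph{framed side} is assigned an embedded component $\Gamma_i$ that contains it. We require that no face $\Pi$ sharing an edge with this side has $\Gamma_\Pi=\Gamma_i$, and that no interior vertex of this side has valence one in $D$.
\end{definition}

Suppose that the boundary of a reduced diagram consists of geodesics and of paths $c_i$ in embedded components $\Gamma_i$. If $c_i$ shares an edge with a face $\Pi$ such that $\Gamma_\Pi=\Gamma_i$, delete the open edge and the open face, and reroute $c_i$ around the rest of $\partial\Pi$. If $c_i$ has an interior vertex of valence one, delete that vertex and its edge. Each move removes an edge, so we arrive at a framed subdiagram. It has the same geodesic sides, and each $c_i$ has been replaced by a path in $\Gamma_i$ with the same endpoints. We call this process \emph{framing} the $c_i$.

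The \emph{nodes} of a framed diagram are the endpoints of its sides and its vertices of valence other than two. They cut the $1$--skeleton into \emph{arcs}. An arc between two faces, or between a face and a framed side, is a piece. An arc that lies on no face is traversed twice by the boundary path.

We write $F$ and $A$ for the numbers of faces and arcs. If there are $N$ sides, then all but at most $N$ nodes have valence at least three. Euler's formula therefore gives
\begin{equation}\label{eq:arcs}
F\le A\le3(F+N).
\end{equation}

Attach an extra face along the outside of each framed side. The \emph{dual graph} $H$ has a vertex for each face, extra or not, and an edge for each arc with a face on both sides. Its bounded faces correspond to the interior nodes of the enlarged diagram, and these have valence at least three. A vertex of $H$ that is not on the unbounded face is a face of $D$ whose arcs are all pieces, so it has valence at least $p$. Hence Lemma~\ref{lem:sparse} applies to $H$.

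Now declare some set of edges of $D$ to be \emph{heavy}, and let $P(\Pi)$ be the number of heavy edges in $\partial\Pi$. A face with $P(\Pi)>0$ is \emph{good} if its heavy edges can be partitioned into subpaths $w_j$ of $\partial\Pi$ such that
\[\sum_jd_{\Gamma_\Pi}\bigl((w_j)_-,(w_j)_+\bigr)\le\epsilon P(\Pi),\]
and is \emph{bad} otherwise. A face all of whose edges are heavy is good.

\begin{proposition}\label{prop:area}
Let $D$ be a framed diagram with $n$ framed sides, $k$ bad faces, and a distinguished, possibly trivial, geodesic side $\beta$. Call the edges of the other geodesic sides \emph{free}, and let $L(\Pi)$ be the number of heavy free edges in $\partial\Pi$. Then, for every $t\ge1$,
\[\frac\kappa2\sum_{\Pi\text{ good}}\min\{P(\Pi),t\}\le(n+k-1)^+\,t+2\sum_{\Pi\text{ good}}\min\{L(\Pi),t\}.\]
\end{proposition}
\begin{proof}
Put $\lambda':=\lambda+2\epsilon$ and $f:=d(\beta_-,\cdot)$, and let $df(e)$ be the increment of $f$ along an oriented edge $e$. Let $\Pi$ be good. Close up its paths $w_j$ by shortest paths in $\Gamma_\Pi$. By Lemma~\ref{lem:parity}, an arc of $\Pi$ that is a piece has at most
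\[\lambda(1+\epsilon)P(\Pi)+\epsilon P(\Pi)\le\lambda'P(\Pi)\]
heavy edges. Also, the sum of $df$ over the heavy edges of $\partial\Pi$ has absolute value at most $\epsilon P(\Pi)$.

Define $\phi(\Pi):=\min\{1,t/P(\Pi)\}$ on good faces, and $\phi:=0$ on the other faces and outside $D$. Let $\phi_l(e)$ and $\phi_r(e)$ be its values to the left and right of $e$. All sums over edges below run over heavy edges. We have
\[W:=\sum_{\Pi\text{ good}}\min\{P(\Pi),t\}=\sum_e(\phi_l+\phi_r),\qquad\sum_e(\phi_l-\phi_r)\,df(e)\le\epsilon W.\]
Orient the plane so that $D$ lies to the left of $\beta$. Along $\beta$ we have $df=1$ and $\phi_r=0$, and elsewhere $|df|\le1$. Therefore
\[\sum_{e\subset\beta}\phi_l\le\epsilon W+\sum_{e\not\subset\beta}|\phi_l-\phi_r|.\]
Substituting this into the formula for $W$ gives
\begin{equation}\label{eq:calibrate}
(1-\epsilon)W\le2\sum_{e\not\subset\beta}\max\{\phi_l,\phi_r\}.
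\end{equation}

The free edges of a good face $\Pi$ contribute $\phi(\Pi)L(\Pi)\le\min\{L(\Pi),t\}$ to the last sum. All other non-zero terms come from arcs dual to edges of $H$. Give a vertex of $H$ weight $\min\{P(\Pi),t\}$ if it is a good face $\Pi$, weight $t$ if it is a bad or extra face, and weight $0$ otherwise. By the first paragraph, each such arc contributes at most $\lambda'$ times the smaller of the weights on its two sides.

For $0\le\tau<t$, let $N(\tau)$ be the number of good faces of weight greater than $\tau$. By Lemma~\ref{lem:sparse}, the vertices of weight greater than $\tau$ span at most $m(N(\tau)+(n+k-1)^+)$ edges. Integrating over $\tau$, we find that the arcs contribute at most $m\lambda'(W+(n+k-1)^+t)$ in total. Finally, $2m\lambda'\le1$ and $1-\epsilon-2m\lambda'\ge\kappa-13\epsilon=\kappa/2$, so the claim follows from \eqref{eq:calibrate}.
\end{proof}

Making every edge heavy, and taking $t=1$ or $t$ large, we obtain:

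\begin{corollary}\label{cor:area}
Suppose that there are $L$ free edges, and that $F'\le L$ faces contain a free edge. Then $F\le C(n+F')$. If $n\le1$, then $\sum_\Pi|\partial\Pi|\le CL$.
\end{corollary}

\subsection{Convexity and the coned-off space}
For $\lambda=1/6$, convexity of the embedded components is \cite[Lemma~2.15]{GS18}, and geodesics in $\hat X$ are described in \cite[Proposition~3.6]{GS18}. The next two lemmas provide substitutes in our range.

\begin{lemma}\label{lem:convex}
Let $\beta$ be a geodesic and $\Gamma_0$ an embedded component. At most $C(d(\beta_-,\Gamma_0)+d(\beta_+,\Gamma_0))$ edges of $\beta$ lie outside $\Gamma_0$. In particular, $\Gamma_0$ is convex and isometrically embedded.
\end{lemma}
\begin{proof}
Join the ends of $\beta$ to $\Gamma_0$ by shortest paths, of total length $L$. Close up with a path in $\Gamma_0$, and frame that path. An edge of $\beta$ outside $\Gamma_0$ is either free or lies on a face. By Corollary~\ref{cor:area}, the faces have total perimeter at most $CL$.
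\end{proof}

\begin{lemma}\label{lem:coned}
A non-trivial geodesic $\beta$ of $X$ is a concatenation of at most $C\hat d(\beta_-,\beta_+)$ subpaths, each contained in a cell. There is an integer $\Delta$ such that the geodesic triangles of $X$ are $\Delta$--slim with respect to $\hat d$.
\end{lemma}
\begin{proof}
Join the ends of $\beta$ by $n:=\hat d(\beta_-,\beta_+)$ paths, each a single edge or a path in an embedded component, and frame the latter. Corollary~\ref{cor:area} and \eqref{eq:arcs} give $A\le Cn$. Each arc of $\beta$ lies on a face or on another side, and hence in a cell. This proves the first claim.

Choose such a subdivision of $\beta$ with as few subpaths as possible. Applying the first claim to subpaths of $\beta$, we see that the subdivision points form a uniform quasi-geodesic in $\hat X$. Every vertex of $\beta$ is within $\hat d$--distance $1$ of a subdivision point. The second claim now follows from hyperbolicity of $\hat X$.
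\end{proof}

\section{Contraction of subspaces}\label{sec:contraction}

\begin{theorem}\label{thm:main}
Let $\Gamma$ satisfy $Gr(p)$ and $Gr'(\lambda)$, where $p\ge7$ and $\lambda<\lambda_p$. Let $Y$ be a non-empty set of vertices of $X$.
\begin{enumerate}
\item $Y$ is contracting, equivalently Morse, if and only if for some $K$ it is $K$--quasi-convex and $K$--locally contracting.
\item Suppose that $Y$ is $K$--quasi-convex, and is either $(\rho_1,\rho_2)$--contracting or $K$--locally $(\rho_1,\rho_2)$--contracting. Then $Y$ is both $(r/2,\rho_2')$--contracting and $K$--locally $(r/2,\rho_2')$--contracting for some $\rho_2'\asymp\rho^*$.
\item If, moreover, $\rho_1$ is regular, then $Y$ is both $(\rho_1,\rho_2')$--contracting and $K$--locally $(\rho_1,\rho_2')$--contracting for some $\rho_2'\asymp\rho_2$.
\end{enumerate}
The function $\rho_2'$ depends only on $\Gamma$, $K$, $\rho_1$, and $\rho_2$. In particular, a $K$--quasi-convex set is strongly, or semi-strongly, contracting if and only if it is $K$--locally so.
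\end{theorem}

By Lemma~\ref{lem:basic}(2), applied in $X$ or in the embedded components, part (3) implies the other two parts. So let $Y$ be $K$--quasi-convex and $\rho_1$ regular, write $\rho:=\rho_2$, and assume one of the following:
\begin{itemize}
\item[(G)] $Y$ is $(\rho_1,\rho)$--contracting.
\item[(L)] $Y$ is $K$--locally $(\rho_1,\rho)$--contracting.
\end{itemize}
Constants may now depend on $\Gamma$, $K$, $\rho_1$, and $\rho$. Note that $\rho_1$ is $1$--Lipschitz. Put $\hat h:=\hat d(\cdot,Y)$, so that $\hat h\le h$.

An embedded component $\Gamma_0$ is \emph{near} if it meets $Y^K$. In that case we set $Y_0:=\Gamma_0\cap Y^K$, and write $h_0$ and $\pi_0$ for the distance and closest point projection to $Y_0$ in $\Gamma_0$.

\subsection{Excursions}

\begin{lemma}\label{lem:near}
Let $\Gamma_0$ be an embedded component and let $T\ge K+1$ be an integer. The following hold with $C$ independent of $T$.
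\begin{enumerate}
\item If $\Gamma_0$ is near, then $h-K\le h_0\le C(h+1)$ on $\Gamma_0$.
\item If $\Gamma_0$ is not near, then $\diam(\Gamma_0\cap Y^T)\le CT$.
\item If $T$ is at least a certain constant, then each path $w$ in $\Gamma_0$ with $h\ge T$ along it and $h=T$ at its ends satisfies $d(w_-,w_+)\le\frac\epsilon2|w|+CT$.
\end{enumerate}
Parts (1) and (2) use only quasi-convexity.
\end{lemma}
\begin{proof}
(1) The first inequality is clear. Let $x\in\Gamma_0$. Join a point $x'\in\pi(x)$ to a point of $Y$ within distance $K$ of $\Gamma_0$, by a geodesic $\alpha\subset Y^K$. By Lemma~\ref{lem:convex}, all but $C(h(x)+1)$ edges of $\alpha$ lie in $\Gamma_0$. Either $\alpha$ enters $Y_0$ within that distance of $x'$, or it ends within that distance of $x'$. Both cases give the bound.

(2) Join projections of two points of $\Gamma_0\cap Y^T$ by a geodesic in $Y^K$. It misses $\Gamma_0$, so it has length at most $CT$ by Lemma~\ref{lem:convex}.

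(3) By (2), we may assume that $\Gamma_0$ is near. Apply Lemma~\ref{lem:basic}(1), to $Y$ in case (G) and to $Y_0$ in case (L). For large $T$ we have $\eta\le\epsilon/6$. By (1), the ends of $w$ are within $CT$ of their projections.
\end{proof}

Consider a diagram divided into arcs, and an integer $T\ge K+1$. The \emph{low part} of an arc is the smallest subpath containing all of its vertices that lie in $Y^T$. An edge is \emph{heavy at level $T$} if it is not in the low part of its arc. Thus an edge with both ends in $Y^T$ is not heavy, and each edge at a node of height greater than $T$ is heavy.

If the boundary of a face misses $Y^T$, all its edges are heavy. Otherwise its heavy edges are partitioned into \emph{excursions}: subpaths with $h=T$ at their ends and $h>T$ at their interior vertices. Every excursion has a node in its interior, so a face has at most as many excursions as arcs.

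\begin{lemma}\label{lem:high}
For each $\theta>0$ there is $T_\theta>K$ with the following property. Let $D$ be as in Proposition~\ref{prop:area}, and suppose that all but $L$ of the free edges lie in $Y^K$. Then at most
\[C\bigl((n-1)^++L+\lfloor\theta A\rfloor\bigr)\]
faces have a node of height greater than $T_\theta$. Here $C$ is independent of $\theta$.
\end{lemma}
\begin{proof}
Let $J:=\lceil3/\theta\rceil$. Let $s_0$ be large enough for Lemma~\ref{lem:near}(3), and let $C_0$ be the constant there. Define $s_{j+1}:=s_j+\lceil2JC_0s_j/\epsilon\rceil$ and $T_\theta:=s_J$.

Suppose that a face $\Pi$ with at most $J$ arcs is bad at level $s_j$. Summing Lemma~\ref{lem:near}(3) over its excursions gives
\[\epsilon P(\Pi)<\tfrac\epsilon2P(\Pi)+JC_0s_j,\]
so $P(\Pi)\le s_{j+1}-s_j$. The highest node of $\Pi$ lies in the interior of an excursion. Its height therefore belongs to $(s_j,s_{j+1}]$.

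For some $j<J$, at most $F/J\le A/J$ faces have their highest node in this range. At most $2A/J$ faces have more than $J$ arcs. So at level $s_j$ the number $k$ of bad faces is at most $\lfloor\theta A\rfloor$. Every face with a node above $T_\theta$ is good or bad at this level, and at most $L$ free edges are heavy. Apply Proposition~\ref{prop:area} with $t=1$.
\end{proof}

\begin{lemma}\label{lem:strip}
There is a constant $T'>K$ with the following property. Let $\beta$ be a geodesic, at most $k$ of whose edges meet $Y^{T'}$.
\begin{enumerate}
\item Suppose that the sides of a framed diagram are $\beta$, a geodesic $\alpha\subset Y^K$, and $n$ others, each framed or a single edge. Then $A\le C(1+n+k)$.
\item We have $\hat d(\beta_-,\beta_+)\le C\bigl(1+k+\hat h(\beta_-)+\hat h(\beta_+)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $F_\beta$ be the number of faces containing an edge of $\beta$. Apply Corollary~\ref{cor:area} with $\alpha$ as the distinguished side. Together with \eqref{eq:arcs}, it gives
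\[A\le C_1(1+n+F_\beta).\]
Now distinguish $\beta$ instead, and let $T':=T_\theta$ for a $\theta$ to be chosen. A face counted by $F_\beta$ either has a node above $T'$ or contains one of the $k$ edges. So Lemma~\ref{lem:high} gives
\[F_\beta\le k+C_2(n+\theta A).\]
Neither $C_1$ nor $C_2$ depends on $\theta$. Choose $\theta:=1/(2C_1C_2)$.

(2) Join the ends of $\beta$ to $Y$ by a total of $n:=\hat h(\beta_-)+\hat h(\beta_+)$ paths in cells. Close up with a geodesic $\alpha\subset Y^K$, and frame. An arc of $\beta$ lies in a cell unless it also lies on $\alpha$, in which case its edges are among the $k$ edges. Thus $\hat d(\beta_-,\beta_+)\le A+k$.
\end{proof}

\subsection{Comparison of projections}
The next lemma is a coarse version of \cite[Lemma~4.7]{ACGH19}.

\begin{lemma}\label{lem:compare}
If $\Gamma_0$ is near and $x\in\Gamma_0$, then $|h(x)-h_0(x)|\le C$ and $\diam\pi(x)\cup\pi_0(x)\lesssim\rho(h(x))$.
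\end{lemma}
\begin{proof}
Let $x'\in\pi(x)$, and let $\delta$ be a geodesic from $x$ to $x'$. Continue by a geodesic in $Y^K$ to a point of $Y$ within distance $K$ of $\Gamma_0$. Then go to $\Gamma_0$ by at most $K$ single edges, which lie in $Y^K$. Return to $x$ inside $\Gamma_0$, and frame this last path.

At most $T'+1$ edges of $\delta$ meet $Y^{T'}$, so Lemma~\ref{lem:strip}(1) bounds $A$ by a constant $A_0\ge1$. Apply Lemma~\ref{lem:high} with $\delta$ distinguished, $n=1$, $L=0$, and $\theta=1/(2A_0)$. It shows that no face has a node above $T_\theta$.

An arc of $\delta$ starting above $T_\theta$ therefore lies on another side. This can only be the framed side, so the arc lies in $\Gamma_0$. Hence $\delta$ contains a vertex of $\Gamma_0\cap Y^{T_\theta}$. By Lemma~\ref{lem:near}(1), some $y\in Y_0$ has $d(y,x')\le C$. Thus $h_0(x)\le h(x)+C$, which proves the first claim.

In case (L), we have $d(x,y)\le h_0(x)+C$. Lemma~\ref{lem:basic}(3), applied in $\Gamma_0$, gives $\diam\{x'\}\cup\pi_0(x)\lesssim\rho(h(x))$, and $x'$ was arbitrary. In case (G), each point of $\pi_0(x)$ is within $K$ of some $y'\in Y$, and $d(x,y')\le h(x)+C$. Apply Lemma~\ref{lem:basic}(3) in $X$.
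\end{proof}

\begin{corollary}\label{cor:ball}
Let $x$ and $y$ lie in a near component, with $d(x,y)\le\rho_1(\max\{h(x),h_0(x)\})$. Then $\pi(x)\cup\pi(y)\cup\pi_0(x)\cup\pi_0(y)$ has diameter $\lesssim\rho(h(x))$.
\end{corollary}
\begin{proof}
Since $\rho_1$ is $1$--Lipschitz, $d(x,y)$ exceeds each of $\rho_1(h(x))$ and $\rho_1(h_0(x))$ by at most a constant. Apply Lemma~\ref{lem:basic}(3) to whichever of $Y$ and $Y_0$ is assumed contracting. Then apply Lemma~\ref{lem:compare} to $x$ and to $y$.
\end{proof}

This proves the global-to-local direction of Theorem~\ref{thm:main}. From now on we assume (L).

\begin{lemma}\label{lem:piece}
There is a constant $T''$ such that, if $q$ is a reduced piece in a near component and $T''\le h\le r$ along $q$, then $\diam\pi(q_-)\cup\pi(q_+)\lesssim\rho(r)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:compare}, it suffices to bound $\ell:=d(u,v)$ for $u\in\pi_0(q_-)$ and $v\in\pi_0(q_+)$. Choose geodesics $\delta_u$ from $q_-$ to $u$ and $\delta_v$ from $q_+$ to $v$. Replace $q$ by its subpath from its last vertex on $\delta_u$ to the first vertex from there on that lies on $\delta_v$, and shorten $\delta_u$ and $\delta_v$ accordingly. The points $u$ and $v$ are still projections of the ends of $q$, and now $q$ shares no edge with $\delta_u\cup\delta_v$.

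Let $s:=\min_qh_0$, so that $|\delta_u|+|\delta_v|\le2s+|q|$. Apply Lemma~\ref{lem:parity} to the closed path formed by $q$, $\delta_u$, $\delta_v$, and a geodesic from $u$ to $v$. It gives
\[|q|-\ell\le\lambda(2|q|+2s+\ell).\]
As $\lambda<1/4$, we get $|q|\le s+3\ell$. Lemma~\ref{lem:basic}(1) now yields $\ell\le\eta(4s+9\ell)$. If $T''$ is large, then $\eta\le1/18$, and so $\ell\le8\eta s\le16\rho(r+C)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix an integer $T\ge\max\{T',T'',K+1\}$.

\begin{proposition}\label{prop:projection}
Let $\gamma$ be a geodesic from $x_1$ to $x_2$ along which $h>T$. Put $r:=|\gamma|+h(x_1)+h(x_2)$. Let $\sigma\ge0$ be an upper bound for $\diam\pi(u)\cup\pi(v)$ over all $u,v\in\gamma$ that lie in a common near component. Then, for $x_i'\in\pi(x_i)$,
\[d(x_1',x_2')\le C\sigma+C\rho(Cr+C)+C.\]
\end{proposition}
\begin{proof}
Let $\delta_i$ be a geodesic from $x_i'$ to $x_i$, and let $\alpha\subset Y^K$ be a geodesic from $x_1'$ to $x_2'$.

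\smallskip\noindent\emph{Step 1: shortening the quadrangle.}
Let $R:=T+2\Delta+1$. Define the \emph{core} of each of $\delta_1$, $\gamma$, and $\delta_2$ to be its smallest subpath containing all its vertices with $\hat h\le R$. The core of $\gamma$ may be empty.

Consider a non-trivial subpath of $\delta_1\gamma\delta_2^{-1}$ between consecutive non-empty cores. It consists of at most three geodesics, with $\hat h\ge R$ along it and $\hat h=R$ at its ends. Replace it by a geodesic with the same ends, which we call a \emph{shortcut}. By Lemma~\ref{lem:coned}, along a shortcut we have
\[h\ge\hat h\ge R-2\Delta>T.\]
Let $\omega$ be the resulting path from $x_1'$ to $x_2'$.

Each core or shortcut has $\hat h\le R$ at its ends, and at most $T'+1$ of its edges meet $Y^{T'}$. By Lemma~\ref{lem:strip}(2), its ends are at bounded $\hat d$--distance. Hence so are the ends of $\alpha$. By Lemma~\ref{lem:coned}, the cores, the shortcuts, and $\alpha$ can be subdivided so that
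\[c:=\omega\alpha^{-1}=c_1\cdots c_N,\]
where $N\le C$ and each $c_i$ is a geodesic in a cell. Also $|c|\le2r$.

\smallskip\noindent\emph{Step 2: a diagram of bounded complexity.}
Take a reduced diagram for $c$. By Corollary~\ref{cor:area}, with all sides free, it has at most $Cr$ edges. So $h\le Cr$ on it. Frame those $c_i$ that lie in embedded components. The other $c_i$ are single edges. By Corollary~\ref{cor:area} and \eqref{eq:arcs}, the resulting subdiagram has boundedly many faces and arcs.

Along each framed side attach a face whose boundary consists of that side and a new arc $c_i$. We obtain a diagram $D^+$ with boundary $c$ and boundedly many faces and arcs. Each face $\Pi$ has its boundary in an assigned embedded component $\Gamma_\Pi$. Call $\Pi$ near if $\Gamma_\Pi$ is near.

\smallskip\noindent\emph{Step 3: summing over excursions.}
Consider the heavy edges of $D^+$ at level $T$. For a function $f$ on vertices and a path $w$, let $\int_wdf$ denote the sum of the increments of $f$ over the heavy edges of $w$. Let $z_i\in\delta_i$ be the vertex of height $T$. The heavy edges of $c$ form the subpath of $\omega$ from $z_1$ to $z_2$. For $f:=d(z_1,\cdot)$ we therefore have
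\[d(z_1,z_2)=\int_cdf=\sum_\Pi\int_{\partial\Pi}df.\]
The term for $\Pi$ is the sum of $f(w_+)-f(w_-)$ over its excursions $w$, and there are boundedly many excursions in total. If $\Pi$ is not near, this term is bounded, by Lemma~\ref{lem:near}(2).

Choose a point $\bar\pi(x)\in\pi(x)$ for each $x$, and let $g:=f\circ\bar\pi$. At the ends of excursions $|f-g|\le T$, so
\[d(z_1,z_2)\le C+\sum_{\Pi\text{ near}}\int_{\partial\Pi}dg.\]
Arcs with near faces on both sides cancel in this sum. The heavy edges of any other arc of a near face form at most two subpaths $q$, along which $T\le h\le Cr$. Each contributes at most $\diam\pi(q_-)\cup\pi(q_+)$. There are three cases.
\begin{itemize}
\item The other side of $q$ is a face that is not near. Then $q$ lies in two distinct embedded components, so its reduction is a piece. It contributes $\lesssim\rho(r)$ by Lemma~\ref{lem:piece}.
\item $q\subset\delta_i$. Then $\pi(q_-)$ and $\pi(q_+)$ both contain $x_i'$, and both have diameter $\lesssim\rho(r)$ by Lemma~\ref{lem:compare}.
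\item $q\subset\gamma$. Then it contributes at most $\sigma$.
\end{itemize}
No other case occurs. Indeed, $\alpha$ has no heavy edge, and $q$ cannot lie on a shortcut because $\hat h\le K+1\le T$ on a near component. Since there are boundedly many arcs and $d(x_i',z_i)=T$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to deduce global contraction from (L). Let $r:=h(x)$ and $d(x,y)\le\rho_1(r)$. We may assume $r>T$, since otherwise $\diam\pi(x)\cup\pi(y)\le4T$. Let $\gamma$ be a geodesic from $x$ to $y$.

If $\gamma$ meets $Y^T$, let $y'$ be the vertex just before it first does so. Then $h(y')=T+1$ and $d(y',y)\le r-d(x,y')\le T+1$. So $\pi(y)\cup\pi(y')$ has bounded diameter, and we may replace $y$ by $y'$. Thus we assume $h>T$ along $\gamma$.

Let $u,v$ occur in this order on $\gamma$ and lie in a common near component. We have $r-d(x,u)\le h(u)\le2r$. Regularity of $\rho_1$ gives
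\[d(u,v)\le\rho_1(r)-d(x,u)\le\rho_1(h(u)).\]
By Corollary~\ref{cor:ball}, we may take $\sigma\lesssim\rho(r)$ in Proposition~\ref{prop:projection}. As $|\gamma|+h(x)+h(y)\le4r$, we conclude that $\diam\pi(x)\cup\pi(y)\lesssim\rho(r)$.
\end{proof}

\subsection{First applications}
The following extends \cite[Corollary~4.14]{ACGH19}.

\begin{corollary}\label{cor:classical}
Suppose that the components of $\Gamma$ are cycle graphs and that $Y$ is $K$--quasi-convex. Then $Y$ is Morse if and only if there are a constant $B$ and a sublinear function $\rho$ such that each near component $\Gamma_0$ satisfies
\[\Gamma_0\subset Y^B\qquad\text{or}\qquad\diam(\Gamma_0\cap Y^K)\le\rho(|\Gamma_0|).\]
It is strongly contracting if and only if this holds with $\rho$ bounded.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, we only have to compare the stated condition with local contraction.

Suppose that $Y$ is $K$--locally $(r/2,\rho_2)$--contracting. Let $l$ be the length of a longest subpath of $\Gamma_0$ whose interior misses $Y_0$. Projecting an edge at its middle shows that its ends are at distance $\lesssim\rho_2(l)$. Once $l$ exceeds a constant, this distance is less than $l$. Then $Y_0$ lies in the complementary path, whose length is $\lesssim\rho_2(|\Gamma_0|)$. For smaller $l$ we have $\Gamma_0\subset Y^{K+l}$.

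Conversely, assume the stated condition. If $\Gamma_0\subset Y^B$ or $|\Gamma_0|$ is bounded, then $h_0$ is bounded, by Lemma~\ref{lem:near}(1), and there is nothing to prove. Otherwise $Y_0$ lies in a minimal path $I$ of length at most $\rho(|\Gamma_0|)\le|\Gamma_0|/10$.

Join two points of $Y$ within $K$ of the ends of $I$ by a geodesic in $Y^K$. By Lemma~\ref{lem:convex}, it covers all but boundedly many edges of $I$. So $h_0$ is bounded on $I$. Now let $x\notin I$, and consider the ball of radius $h_0(x)$ about $x$ in $\Gamma_0$. If $h_0(x)<|\Gamma_0|/10$, it projects to one end of $I$. Otherwise its projection has diameter at most $\rho(10h_0(x))$.
\end{proof}

Gruber and Sisto construct hyperbolic WPD elements for the action on $\hat X$ in \cite[Section~4]{GS18}. For $Gr'(1/6)$--labelled graphs with finite components, these are shown to be strongly contracting in \cite[Section~5]{ACGH19}, by way of periodic geodesics. We can now bypass that step.

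\begin{corollary}
Let $\gens$ be finite. If $g$ is a hyperbolic WPD element for the action on $\hat X$, then $\langle g\rangle$ is strongly contracting in $X$.
\end{corollary}
\begin{proof}
By Sisto's theorem that such elements are Morse \cite{Sis16}, the set $Y:=\langle g\rangle$ is $K$--quasi-convex for some $K$. Two points of $Y_0$ are within $K$ of powers of $g$ at $\hat d$--distance at most $2K+1$. Since $g$ is hyperbolic, the sets $Y_0$ have uniformly bounded diameter. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Sharpness}

We use the following standard observation. Identifying all vertices of a connected $2$--complex $Z$ produces a presentation whose generators are the edges of $Z$. Its Cayley graph is a tree-like union of convex copies of the $1$--skeleton of the universal cover $\tilde Z$. Any two copies share at most one vertex.

\subsection{The small cancellation constant}

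\begin{theorem}\label{thm:range}
Let $p\ge7$ and $\lambda>1/(4+2\xi-\xi^2)$, or let $p=7$ and $\lambda\ge0.213$. There is a presentation with finitely many generators that satisfies the classical $C(p)$ and $C'(\lambda)$ conditions and has the following property. Its Cayley graph contains a geodesic that meets the embedded relators in sets of uniformly bounded diameter, but is not Morse.
\end{theorem}
\begin{proof}
Choose rational numbers $b\in[1,2]$ and $\nu>1/\xi$ such that
\begin{equation}\label{eq:perimeters}
3+\frac{p-5+2b}{\nu}>\frac1\lambda,\qquad2b+2+\frac{p-6+2b}{\nu}>\frac b\lambda.
\end{equation}
This is possible by continuity. At $\nu=1/\xi$ and $b=3/2-\xi$, the left sides are $4+2\xi-\xi^2$ and $6-\xi-\xi^2\ge b(4+2\xi-\xi^2)$. For $p=7$, $\nu=1/\xi$, and $b=1.228$, they exceed $4.7$ and $4.7b$.

\smallskip\noindent\emph{An annulus.}
We tile an annulus by layers $0,\dots,M$, numbered from the top. Put $u_i:=u_0\nu^{-i}$. Each face in layer $i$ has two vertical sides of length $u_i$, shared with its neighbors in that layer. A face of \emph{type I} has one top arc, of length $u_i$. A face of \emph{type II} has two top arcs, each of length $bu_i$.

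Layer $0$ consists of three faces of type I. In layer $i+1$, center a face of type II below each vertical side of layer $i$. Between these, place $p-5$ faces of type I below each face of type I, and $p-6$ faces of type I below each face of type II. The bottoms of the faces in layer $i$ then have lengths $(p-5+2b)u_i/\nu$ and $(p-6+2b)u_i/\nu$, respectively. Use these lengths in layer $M$ as well.

The numbers of faces of the two types evolve under the matrix $\left(\begin{smallmatrix}p-5&p-6\\1&1\end{smallmatrix}\right)$, whose largest eigenvalue is $1/\xi<\nu$. So we can fix $M$ such that the bottom circle is shorter than $u_0$. Then choose $u_0$ to make all lengths integers, and subdivide into unit edges. Let $w$ be a shortest essential cycle. Its length $\ell$ is less than $u_0$, so $w$ misses the top circle.

\smallskip\noindent\emph{The presentation.}
For $j$ in an infinite set, choose positive words $w_j$ of length $3pj$ in letters $x,y$, so that no subword of $w_j$ of length $j$ occurs in a second position in the family. Let $G_0:=\langle a,x,y\mid a^jw_j\rangle$. Form $Z$ by gluing the annulus to the presentation complex of $G_0$, with its top circle reading $a^{3u_0}$. Identify all vertices of $Z$ to obtain our presentation.

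A piece in $a^jw_j$ has length less than $3j$, which is less than $1/p$ of the relator. A piece in a face of the annulus lies within one arc. Faces above layer $M$ have $p$ arcs, and faces in layer $M$ have edges that are not pieces. So $C(p)$ holds. The longest piece in a face of layer $i$ has length $u_i$ or $bu_i$, according to its type. The perimeters are $u_i$ times the left sides of \eqref{eq:perimeters}, so $C'(\lambda)$ holds.

\smallskip\noindent\emph{The geodesic.}
Let $\alpha$ be a lift to $\tilde Z$ of the bi-infinite path running around $w$. Define a homomorphism $\chi$ from $\pi_1Z=G_0$ to $\mathbb R$ by
\[\chi(a):=\frac{\ell}{3u_0},\qquad\chi(x)=\chi(y):=-\frac{\chi(a)}{3p}.\]
Then $|\chi(w)|=\ell$. We claim that $|\chi(c)|\le|c|$ for each simple cycle $c$ in the $1$--skeleton of $Z$. This is clear for the loops $a$, $x$, and $y$. Any other $c$ comes from a simple cycle in the annulus, or from a simple path between two top vertices through layer $0$. Either way $|\chi(c)|\le\ell$, and $|c|\ge\ell$ unless $c$ is null-homotopic.

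The inequality follows for all closed paths. So each subpath of $\alpha$ made of full periods is geodesic, and hence so is $\alpha$.

The line $\alpha$ misses the copy of $\Cay(G_0)$ in its own copy of $\tilde Z$. It therefore meets each embedded relator $a^jw_j$ in at most one vertex. The other relators have bounded length.

Finally, $\alpha$ is at finite Hausdorff distance from a line labelled by powers of $a$. That line is a geodesic of $\Cay(G_0)$, as $\chi$ shows, and it shares $j$ edges with a relator of length $(3p+1)j$. By \cite[Corollary~4.14]{ACGH19}, it is not Morse there. The inclusion of $\Cay(G_0)$ into the $1$--skeleton of $\tilde Z$ is a quasi-isometry, and that $1$--skeleton is convex in the Cayley graph. Thus $\alpha$ is not Morse.
\end{proof}

\subsection{The rate of contraction}

\begin{theorem}\label{thm:rate}
Let $\rho_1,\rho_2$ be as in Definition~\ref{def:contracting}, with $\rho_2\ge1$ and $\rho_i(2r)=O(\rho_i(r))$ for $i=1,2$. There is a $Gr'(1/6)$--labelled graph $\Gamma$ with finite components and finitely many labels, and a $0$--locally $(\rho_1,C\rho_2)$--contracting geodesic $\alpha$, with the following property. Whenever $\alpha$ is $(\rho_1',\rho_2')$--contracting, we have $\rho^*\preceq\rho_2'$.
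\end{theorem}
\begin{proof}
Let $t$ range over the sufficiently large powers of $2$. Put $u:=\lceil\rho_1(t)\rceil$, $v:=\lceil\rho_2(t)\rceil\le u$, and $j:=\lceil t/u\rceil$, so that $t\le ju\le2t$.

The ladder $\Lambda_t$ has a bottom path labelled $a^{jv}$ and a top path labelled $b^{ju}$. For $0\le i\le j$, a rung of length $20t$ joins position $iv$ of the bottom to position $iu$ of the top. A \emph{handle} of length $20t$ joins the two ends of the top.

Label the rungs by positive words in $x,y$, and the handles by positive words in $x',y'$. Do this so that no subword of length at least $t/10$ of a word at scale $t$ occurs in a second position in the whole family. For example, if $t=2^n$, concatenate distinct blocks $x^nywy$ with $w\in\{xy,yy\}^{3n}$, and truncate to the required length.

Let $\Gamma$ have as components the ladders $\Lambda_t$ and, separately, the cycles formed by a top and its handle. Let $\Gamma'$ have as components the ladders with their handles attached, and a line labelled by powers of $a$. The two graphs define the same group and the same Cayley graph $X$.

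In both graphs, a simple cycle at scale $t$ has length at least $21t$, while a piece in it has length at most $2t+t/5$. So both are $Gr'(1/6)$--labelled. Let $\alpha$ be an embedded copy of the line of $\Gamma'$. It is a convex geodesic.

By convexity, an embedded component of $\Gamma$ meeting $\alpha$ in more than one vertex is a ladder $\Lambda_t$ that meets it exactly in its bottom. Let $z$ be a vertex of this ladder, of height $r\le21t$, and consider the ball of radius $\rho_1(r)$ about $z$. If $r\le10t$, the ball projects to a single point. Otherwise its radius is at most $\min\{r,Cu\}$, so it projects to the feet of boundedly many consecutive rungs. The projection then has diameter at most $Cv\le C\rho_2(r)$. This proves local contraction.

Now let $z$ be the midpoint of the handle. By \cite[Lemma~4.7]{ACGH19}, applied to $\Gamma'$, its projection to $\alpha$ in $X$ can be computed inside the ladder with its handle. So $d(z,\alpha)=30t$, and $\pi(z)$ contains both ends of the bottom. For large $t$ we obtain
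\[\rho_2'(30t)\ge jv\ge\frac{t\,\rho_2(t)}{2\rho_1(t)}.\]
Since $\rho_1$ is doubling, this gives $\rho^*\preceq\rho_2'$.
\end{proof}

\begin{remark}\label{rem:regular}
In Theorem~\ref{thm:main}(3), regularity cannot be weakened to $\rho_1(r)\ge r/2$. To see this we truncate the ladder used in the proof of \cite[Theorem~4.19]{ACGH19}. Let $s_0:=0$. Choose inductively $l_i\ge i$ with $2^{l_i}\ge4s_{i-1}$, and put $s_i:=2^{l_i+i+2}$.

The graph $\Gamma_i$ has a bottom path with vertices $y_0,\dots,y_i$, rungs of length $2^{l_i+j}$ from $y_j$ to $z_j$, and paths of length $2^{l_i+j}+1$ from $z_j$ to $z_{j+1}$. Place the bottoms disjointly along a line $\alpha$. At the vertex $z_i$ of $\Gamma_i$, attach a segment ending at a vertex $x_i$ of height $s_i$. Give every edge its own label. Then $\Gamma:=\bigsqcup\Gamma_i$ has no pieces, and the graph just built is convex in the Cayley graph.

Define $\rho_1(r):=\max\{r/2,s_{i-1}\}$ for $s_{i-1}\le r<s_i$. In $\Gamma_i$, consider the ball of radius $\rho_1(r)$ about a vertex of height $r>0$. If $r\le2s_{i-1}$, it lies in one rung. Otherwise it has radius $r/2$ and contains at most two of the $z_j$. So $\alpha$ is locally $(\rho_1,C)$--contracting. However, $d(x_i,z_0)\le s_i=\rho_1(h(x_i))$, while the projections of $x_i$ and $z_0$ are at distance $i$. Thus $\alpha$ is not $(\rho_1,\rho_2')$--contracting for any bounded $\rho_2'$.
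\end{remark}

\end{document}
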